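\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of O's theorem on co-edge-regular graphs\\ with two $\lambda$-values and four distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Answering a question of Ge and Koolen, O classified the large connected co-edge-regular graphs with two $\lambda$-values, four distinct eigenvalues, smallest eigenvalue at least $-t$, and valency less than $n-2-(t-1)^2/4$, where $n$ is the order. Each arises from a strongly regular graph, either as a clique extension or by turning the classes of a Hoffman coloring into cliques. We give a short proof of this theorem. Its main step is a trace estimate for the Gram matrix of the large cliques, which shows that, apart from two elementary cases, the edges with a given $\lambda$-value form a strongly regular graph. The theorems of Neumaier, of Metsch, and of Delsarte, Goethals and Seidel, used in the original proof, are not needed.
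\end{abstract}

\section{Introduction}

We follow Brouwer and Haemers~\cite{BH} for graphs and their spectra, and Brouwer, Cohen and Neumaier~\cite{BCN} for association schemes.

A regular graph is \emph{co-edge-regular} if the number $\mu$ of common neighbors of two distinct non-adjacent vertices does not depend on the pair. It has \emph{two $\lambda$-values} if exactly two numbers occur as $|N(u)\cap N(v)|$ when $uv$ runs through its edges. If only one number occurred, the graph would be strongly regular.

Neumaier~\cite{N}, following Sims, showed that a large connected strongly regular graph with a given smallest eigenvalue is complete multipartite, a Latin square graph, or the block graph of a Steiner $2$-design. Tan, Koolen and Xia~\cite{TKX} conjectured that the corresponding list for co-edge-regular graphs with four eigenvalues consists of the grids and the clique extensions of strongly regular graphs. Counterexamples were found by Ge and Koolen~\cite{GK}, and further ones by van Dam, Ge and Koolen~\cite{vDGK}. Ge and Koolen asked for a classification in the case of two $\lambda$-values, and O~\cite{O} recently obtained it.

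Two constructions appear in the result. The \emph{$b$-clique extension} of a graph $Q$ has vertex set $V(Q)\times\{1,\dots,b\}$, two distinct vertices being adjacent when their first coordinates are equal or adjacent. A \emph{Hoffman coloring} of a $d$-regular graph $S$ of order $n$ with smallest eigenvalue $-r$ is a partition $\mathcal P$ of $V(S)$ into cocliques of size $nr/(d+r)$. Turning each part of $\mathcal P$ into a clique gives a graph denoted by $S^{\mathcal P}$.

\begin{thm}[O~\cite{O}]\label{thm:main}
Fix an integer $t\ge2$. Let $G$ be a connected co-edge-regular graph of order $n$ and valency $k<n-2-(t-1)^2/4$. Suppose that $G$ has two $\lambda$-values and exactly four distinct eigenvalues, all at least $-t$. If $n$ is sufficiently large in terms of $t$, then
\begin{enumerate}
\item[(I)] for some $b\ge2$, $G$ is the $b$-clique extension of a connected non-complete strongly regular graph; or
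\item[(II)] $G=S^{\mathcal P}$ for a Hoffman coloring $\mathcal P$ of a strongly regular graph $S$, where $S$ may be a disjoint union of at least two complete graphs of equal order.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. It also yields the explicit list that O derives from Neumaier's classification.

\begin{cor}[O~\cite{O}]\label{cor:three}
Every graph $G$ as in Theorem~\ref{thm:main} satisfies (I), or is a $p\times q$ grid with $p\ne q$, or equals $S^{\mathcal P}$, where $S$ is the block graph of a Steiner $2$-design and $\mathcal P$ is a resolution of the design.
\end{cor}

Both proofs start from a known bound on $\mu$ and from the association scheme formed by the two kinds of edges and the non-edges. O then treats imprimitive and primitive schemes by separate arguments, each with several further steps or cases. These use Metsch's theorem on clique geometries~\cite{M}, the bound of Delsarte, Goethals and Seidel~\cite{DGS}, and Neumaier's classification.

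We compare the valencies of the two kinds of edges instead. If one is much smaller than the other, direct counting gives a clique extension or a grid. Otherwise all nontrivial multiplicities of the scheme are large, and we use one observation (Lemma~\ref{lem:gap}): if a graph is built from few long lines of nearly equal size, then an eigenvalue of large multiplicity is either the smallest eigenvalue or comparable to the line size. Applied to $G$, this separates the two kinds of edges. Applied to each kind, it shows that both form strongly regular graphs. The integrality of a multiplicity then finishes the proof.

Several ingredients are borrowed. Lemmas~\ref{lem:scheme} and~\ref{lem:local} are versions of the two preliminary lemmas of~\cite{O}. They go back to van Dam~\cite[Theorem~5.1]{vD} and to the claw arguments of Bose~\cite{B} and Bose and Laskar~\cite{BL}, and we prove both. The construction of lines in Lemma~\ref{lem:gap} is an easy case of the method of~\cite{B,BL,M}. The count of the lines through a point and the matrix product in~\eqref{eq:prod} also occur in~\cite{O}. Clique geometries in coherent configurations were studied earlier by Sun and Wilmes~\cite{SW} and, in rank four, by Kivva~\cite{K}, and our use of a triangle inequality follows Babai~\cite{Ba}. What is new in the proof is the use of Lemma~\ref{lem:gap}(ii), in place of the rank computations of~\cite{O}, and the division into cases that makes it applicable.

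Section~\ref{sec:def} collects the facts we quote, Section~\ref{sec:main} contains the proofs, and Section~\ref{sec:remark} comments on the hypotheses.

\section{Definitions and Tools}\label{sec:def}

We write $N[u]=N(u)\cup\{u\}$, and $J$ is the all-ones matrix. Non-adjacent vertices are always understood to be distinct. The \emph{$p\times q$ grid} is the Cartesian product of $K_p$ and $K_q$.

Let $R_0,\dots,R_3$ be non-empty symmetric relations that partition the ordered pairs of an $n$-set, with $0/1$ matrices $A_0=I,A_1,A_2,A_3$. They form a \emph{$3$-class association scheme} if $A_iA_j=\sum_hp^h_{ij}A_h$ for suitable numbers $p^h_{ij}$. We regard $R_1,R_2,R_3$ as graphs, write $R_i(u)=\{v:(u,v)\in R_i\}$, and put $k_i=|R_i(u)|$. Thus $p^h_{ij}=p^h_{ji}=|R_i(u)\cap R_j(v)|$ for $(u,v)\in R_h$, and
\begin{equation}\label{eq:basic}
\sum_{j=0}^3p^h_{ij}=k_i,\qquad k_hp^h_{ij}=k_jp^j_{ih}.
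\end{equation}
The algebra spanned by the $A_j$ has a second basis, consisting of its primitive idempotents $E_0=J/n,E_1,E_2,E_3$. Let $m_i$ be the rank of $E_i$, and define $P_{ij}$ by $A_jE_i=P_{ij}E_i$. Then $|P_{ij}|\le P_{0j}=k_j$, and
\begin{equation}\label{eq:P}
\frac n{m_i}=\sum_{j=0}^3\frac{P_{ij}^2}{k_j},\qquad \sum_{i=0}^3P_{ij}=\sum_{h=0}^3p^h_{hj}.
\end{equation}
The first identity is an orthogonality relation~\cite[Section~2.2]{BCN}. The second computes the trace of multiplication by $A_j$ in the two bases. For a graph whose adjacency matrix lies in this algebra, the \emph{nontrivial eigenvalues} are the three numbers, not necessarily distinct, by which the matrix acts on $E_1,E_2,E_3$.

Beyond these textbook facts and eigenvalue interlacing, we quote only the following bound, which is used in the same way in~\cite{O}.

\begin{thm}[Koolen, Gebremichel, Yang and Yang~{\cite[Theorem~1.5]{KGYY}}]\label{thm:mu}
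Let $t\ge2$ be an integer. If a connected non-complete co-edge-regular graph of order $n$ has smallest eigenvalue at least $-t$, and its valency $k$ is sufficiently large in terms of $t$, then $\mu\le t^2(t-1)$ or $n-k-1\le(t-1)^2/4+1$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ satisfy the hypotheses of Theorem~\ref{thm:main}, with adjacency matrix $A$ and $\lambda$-values $\lambda_1,\lambda_2$. For $j=1,2$, let $R_j$ consist of the adjacent pairs with $\lambda_j$ common neighbors. Let $R_0$ be equality and $R_3$ non-adjacency. We need three lemmas.

\begin{lem}\label{lem:scheme}
These relations form a $3$-class association scheme, and the three nontrivial eigenvalues of $G$ are distinct.
\end{lem}

\begin{proof}
The algebra $\mathbb R[A]$ has dimension $4$, and it contains $J$ because $G$ is connected and regular. So it contains $A_3=J-I-A$, $A_1+A_2=A$ and $\lambda_1A_1+\lambda_2A_2=A^2-kI-\mu A_3$, and hence each $A_j$. The four independent matrices $A_j$ therefore span it. Since $A$ has four distinct eigenvalues, it acts by different scalars on $E_0,\dots,E_3$.
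\end{proof}

The next two lemmas concern an arbitrary graph $H$. In them $C$ is a positive integer, and implied constants depend only on $C$.

\begin{lem}\label{lem:local}
Suppose that non-adjacent vertices of $H$ have at most $C$ common neighbors, and that $N(u)$ contains no coclique of size $C+1$. Then all but $O(1)$ vertices of $N(u)$ are covered by at most $C$ non-empty cliques $D\subseteq N(u)$ with the following property: for every $v\in D$, the sets $D$ and $N(u)\cap N(v)$ differ in $O(1)$ vertices.
\end{lem}

\begin{proof}
Take a largest coclique $W$ in $N(u)$. For $w\in W$, let $D_w$ be the set of $v\in N(u)$ with $N[v]\cap W=\{w\}$. It contains $w$, and it is a clique, since two non-adjacent members could replace $w$ in $W$. Each remaining vertex of $N(u)$ is adjacent to two members of $W$, so at most $C^3$ vertices remain. If $v\in D_w$ and $w'\in W\setminus\{w\}$, then the neighbors of $v$ in $D_{w'}$ are common neighbors of the non-adjacent vertices $v$ and $w'$. Hence $v$ has at most $C^2+C^3$ neighbors in $N(u)\setminus D_w$.
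\end{proof}

\begin{lem}\label{lem:gap}
Let $\lambda$ be sufficiently large in terms of $C$, and let $H$ be a $d$-regular graph on at most $C\lambda^2$ vertices with $1\le d\le C\lambda$. Suppose that adjacent vertices have between $\lambda-C$ and $\lambda+C$ common neighbors, and that non-adjacent vertices have at most $C$. Then there is a positive integer $r=O(1)$ such that
\begin{enumerate}
\item[(i)] $H$ has a family of maximal cliques, called \emph{lines}, with each edge in exactly one line and each vertex in exactly $r$ lines;
\item[(ii)] every eigenvalue $\theta\ne-r$ of $H$ with $\theta<2\lambda/3$ has multiplicity $O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The neighborhoods of $C+1$ pairwise non-adjacent neighbors of a vertex $u$ would cover $(C+1)\lambda-O(1)>d$ vertices of $N(u)$. So Lemma~\ref{lem:local} applies at $u$, and its cliques have size $\lambda+O(1)$. Any $v\in N(u)$ has $\lambda-O(1)$ neighbors in their union, and thus more than $C$ in one of them, say $D$. Then $D\cup\{u,v\}$ is a clique, because a vertex of $D$ non-adjacent to $v$ would share these neighbors with $v$. Hence every edge lies in a maximal clique of size $\lambda+O(1)$. Choose one for each edge, and call the chosen cliques lines.

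The union of two distinct maximal cliques contains a non-adjacent pair, so their intersection has at most $C$ vertices. An edge in two lines would thus lie in $2\lambda-O(1)$ triangles, which is too many. Therefore the $r_u$ lines through $u$ partition $N(u)$. This gives $r_u=O(1)$ and $d=r_u\lambda+O(1)$. So $r_u$ is the integer $r$ nearest to $d/\lambda$, for every $u$.

(ii) Let $B$ be the vertex-line incidence matrix, so that $BB^{\top}-rI$ is the adjacency matrix of $H$. There are at most $C\lambda^2r/(\lambda-O(1))=O(\lambda)$ lines. The symmetric matrix $M=B^{\top}B-\lambda I$, indexed by the lines, has diagonal entries $O(1)$ and all other entries $0$ or $1$. Hence
\[
\operatorname{tr}M^2=O(\lambda^2).
\]
Let $\theta$ be as in (ii), with multiplicity $m$. Then $\theta+r$ is a non-zero eigenvalue of $BB^{\top}$, so it is an eigenvalue of $B^{\top}B$ with multiplicity $m$. Thus $M$ has the eigenvalue $\theta+r-\lambda<-\lambda/4$ with multiplicity $m$. It follows that $m\lambda^2/16\le\operatorname{tr}M^2$, and $m=O(1)$.
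\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From here on, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $t$. As $G$ is connected and not complete, $\mu\ge1$. So $n\le k^2+1$, and $k$ is large. Theorem~\ref{thm:mu} gives
\begin{equation}\label{eq:mu}
\mu=p^3_{11}+2p^3_{12}+p^3_{22}=O(1).
\end{equation}
The function $\delta(u,v)=|N[u]\setminus N[v]|$ satisfies the triangle inequality. It has a constant value $\delta_h$ on $R_h$, namely $\delta_j=k-1-\lambda_j$ for $j=1,2$ and $\delta_3=k+1-\mu$. Counting the edges between $N(u)$ and $R_3(u)$ gives
\begin{equation}\label{eq:count}
k_1\delta_1+k_2\delta_2=\mu k_3.
\end{equation}
Number the relations so that $k_1\le k_2$.

\medskip\noindent\emph{The unbalanced case: $k_1\le k/(4\mu)$.}

Here $k_2\ge3k/4$. Put $\beta=p^3_{12}$, and suppose first that $\beta=0$. Then every vertex of $R_1(u)$ is adjacent to all of $R_2(u)$. Two vertices of $R_1(u)$ thus have at least $k_2>\mu$ common neighbors, so they are adjacent. It follows that $\lambda_1=k-1$, that is, $R_0\cup R_1$ is the equivalence relation $N[u]=N[v]$. Hence $G$ is the $b$-clique extension of a connected non-complete graph $Q$, where $b=k_1+1\ge2$. The graph $Q$ has valency $k_2/b$, its adjacent vertices have $(\lambda_2-2k_1)/b$ common neighbors, and its non-adjacent vertices have $\mu/b$. So (I) holds.

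Now suppose that $\beta\ge1$. Then $k_3\le k_3\beta=k_2p^2_{13}\le k_1k_2$, and \eqref{eq:count} gives $\delta_2\le\mu k_1\le k/4<\delta_3/3$. Since $\beta\ge1$, the triangle inequality gives $\delta_1\ge\delta_3-\delta_2$. So both $\delta_1$ and $\delta_3$ exceed $2\delta_2$, and by the triangle inequality again, $R_0\cup R_2$ is an equivalence relation. Call its classes \emph{rows}.

A vertex outside a row has at most $k_1<k_2+1$ neighbors in it. So it has a non-neighbor there, and therefore exactly $\beta$ neighbors there. Consequently the $R_1$-walks of length at most $2$ from a fixed vertex $u$ reach at most $1+\beta+\beta k_1\le1+\mu+k/4<k_2$ vertices of any row. An unreached vertex in the row of $u$ shows that $p^2_{11}=0$, and one in another row shows that $p^3_{11}=0$. Thus $R_0\cup R_1$ is also an equivalence relation. Each of its classes meets each row at most once, and at least once because $\beta\ge1$. So $G$ is a grid. These classes have size $n/(k_2+1)$ and form a Hoffman coloring of the union of cliques $S=R_2$, so (II) holds.

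\medskip\noindent\emph{The balanced case: $k_1>k/(4\mu)$.}

Now $k_1,k_2=\Omega(k)$. Non-adjacent vertices have a common neighbor, so $\max(\delta_1,\delta_2)\ge\delta_3/2$, and \eqref{eq:count} gives $n>k_3=\Omega(k^2)$. For $i\ge1$ we have $|P_{i3}|=|1+P_{i1}+P_{i2}|\le k+1$, so $n/m_i\le\sum_j|P_{ij}|\le2k+2$ by \eqref{eq:P}. Hence
\begin{equation}\label{eq:mult}
m_1,m_2,m_3=\Omega(k).
\end{equation}
For $j=1,2$ we have $p^0_{0j}=0$, and $p^3_{3j}=k_j-O(1)$ by \eqref{eq:basic} and \eqref{eq:mu}. So the second identity in \eqref{eq:P} becomes
\begin{equation}\label{eq:trace}
P_{1j}+P_{2j}+P_{3j}=p^1_{1j}+p^2_{2j}+O(1)\qquad(j=1,2).
\end{equation}

\begin{claim}\label{cl:rigid}
Let $H$ be one of $G,R_1,R_2$, and let $\lambda=\Omega(k)$. Suppose that, in $H$, adjacent vertices have $\lambda+O(1)$ common neighbors and non-adjacent vertices have $O(1)$. If the nontrivial eigenvalues of $H$ sum to $\lambda+O(1)$, then two of them equal $-r$, where $r=O(1)$ is the integer of Lemma~\ref{lem:gap}, and the third is $\lambda+O(1)$.
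\end{claim}

\begin{proof}
Since $n\le k^2+1$, Lemma~\ref{lem:gap} applies to $H$. By \eqref{eq:mult}, each nontrivial eigenvalue equals $-r$ or is at least $2\lambda/3$. Their sum forces exactly one of them to be of the second kind.
\end{proof}

\begin{claim}\label{cl:sep}
For $j=1,2$, the graph $R_j$ satisfies all hypotheses of Claim~\ref{cl:rigid} with $\lambda=\lambda_j$.
\end{claim}

\begin{proof}
Fix a vertex $u$. By interlacing, $G$ has no induced $K_{1,t^2+1}$, so Lemma~\ref{lem:local} applies to $G$ at $u$. For $j=1,2$, one of its cliques, say $D_j$, contains $\Omega(k)$ vertices of $R_j(u)$. In particular $\lambda_j=\Omega(k)$.

Suppose that some $D\in\{D_1,D_2\}$ contains both a vertex $v_1\in R_1(u)$ and a vertex $v_2\in R_2(u)$. Then for $h=1,2$ we have $\lambda_h=|D|+O(1)$ and
\[
p^h_{h1}+p^h_{h2}=|R_h(u)\cap N(v_h)|=|R_h(u)\cap D|+O(1).
\]
Summing this over $h$, and \eqref{eq:trace} over $j$, shows that the nontrivial eigenvalues of $G$ sum to $|D|+O(1)$. By Claim~\ref{cl:rigid} with $H=G$ and $\lambda=|D|$, two of them coincide, contrary to Lemma~\ref{lem:scheme}.

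Hence $D_j\subseteq R_j(u)$ for $j=1,2$. So for $v\in D_j$, only $O(1)$ common neighbors of $u$ and $v$ lie outside $R_j(u)$. This says that
\[
p^1_{21}+p^1_{22}=O(1)\quad\text{and}\quad p^2_{11}+p^2_{12}=O(1).
\]
Together with \eqref{eq:mu}, these bounds show that, in the graph $R_j$, non-adjacent vertices have $O(1)$ common neighbors. Adjacent vertices have $p^j_{jj}=\lambda_j+O(1)$, because $\lambda_j=p^j_{11}+2p^j_{12}+p^j_{22}$. By \eqref{eq:trace}, the nontrivial eigenvalues of $R_j$ sum to $p^j_{jj}+O(1)$.
\end{proof}

Thus $R_j$ has nontrivial eigenvalues $\rho_j,-r_j,-r_j$ in some order, where $\rho_j=\Omega(k)$ and $r_j=O(1)$ is a positive integer. The nontrivial eigenvalues of $A=A_1+A_2$ are distinct, so $\rho_1$ and $\rho_2$ belong to different idempotents, and
\begin{equation}\label{eq:distinct}
\rho_1-r_2\ne\rho_2-r_1.
\end{equation}
The following products vanish on $E_1,E_2,E_3$, so they are multiples of $J$:
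\begin{align}
(A_1+r_1I)(A_2+r_2I)&=r_1r_2J,\label{eq:prod}\\
(A_j-\rho_jI)(A_j+r_jI)&=\mu_jJ\qquad(j=1,2).\label{eq:srg}
\end{align}
The factor in \eqref{eq:prod} is read off from the diagonal. By \eqref{eq:srg}, the graph $R_j$ is strongly regular, possibly disconnected. The entries of \eqref{eq:srg} on $R_{3-j}$, on $R_j$ and on the diagonal give, respectively,
\[
\mu_j=p^{3-j}_{jj}=O(1),\qquad \rho_j=p^j_{jj}+r_j-\mu_j\in\mathbb Z,\qquad k_j=\mu_j+r_j\rho_j.
\]
The next claim is the usual integrality condition for strongly regular graphs.

\begin{claim}\label{cl:int}
If $r_j\ge2$, then $\mu_j=r_j(r_j-1)$ or $\mu_j=r_j^2$.
\end{claim}

\begin{proof}
Let $m$ be the rank of the nontrivial idempotent belonging to $\rho_j$. The trace of $A_j+r_jI$ gives $m(\rho_j+r_j)=nr_j-(k_j+r_j)$, and the row sums of \eqref{eq:srg} give $n\mu_j=(k_j-\rho_j)(k_j+r_j)$. Hence
\[
\mu_jm(\rho_j+r_j)=(k_j+r_j)(r_jk_j-r_j\rho_j-\mu_j)=(r_j-1)k_j(k_j+r_j).
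\]
Modulo $\rho_j+r_j$ we have $k_j\equiv\mu_j-r_j^2$. So the integer $\rho_j+r_j=\Omega(k)$ divides the integer $(r_j-1)(\mu_j-r_j^2)(\mu_j-r_j^2+r_j)=O(1)$, which must therefore be $0$.
\end{proof}

Put $s_j=k_j/r_j$. An entry of \eqref{eq:prod} on $R_1$ gives $p^1_{12}=r_2(r_1-1)$, and $k_2\mu_1=k_2p^2_{11}=k_1p^1_{12}$ by \eqref{eq:basic}. This and the symmetric computation yield
\begin{equation}\label{eq:ratio}
\mu_1=r_1(r_1-1)\frac{s_1}{s_2},\qquad \mu_2=r_2(r_2-1)\frac{s_2}{s_1}.
\end{equation}
If $s_1=s_2$, then $\rho_j+r_j=s_j-\mu_j/r_j+r_j=s_j+1$ is the same for both $j$, contradicting \eqref{eq:distinct}. We no longer need $k_1\le k_2$, so we renumber the relations to have $s_1<s_2$. If $r_1\ge2$, then \eqref{eq:ratio} gives $\mu_1<r_1(r_1-1)$, contradicting Claim~\ref{cl:int}.

Hence $r_1=1$, and the lines of $R_1$ form a partition $\mathcal P$ of the vertex set into parts of size $k_1+1$. These parts are cocliques of the strongly regular graph $S=R_2$, whose smallest eigenvalue is $-r_2$. The row sums of \eqref{eq:prod} give
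\begin{equation}\label{eq:hoffman}
k_1+1=\frac{nr_2}{k_2+r_2}.
\end{equation}
So $\mathcal P$ is a Hoffman coloring of $S$, and $G=S^{\mathcal P}$. This is (II).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
A square grid has only one $\lambda$-value, so any grid that occurs has $p\ne q$. The unbalanced case gave (I) or a grid, and we continue from the end of the balanced case. If $r_2=1$, then \eqref{eq:prod} says that each part of $\mathcal P$ meets each component of $S$ exactly once, and $G$ is a grid.

Let $r=r_2\ge2$. By \eqref{eq:ratio} we have $\mu_2>r(r-1)$, so $\mu_2=r^2$ by Claim~\ref{cl:int}. Two distinct lines $L,L'$ of $S$ are maximal cliques, so there are $x\in L$ and $y\in L'$ that are non-adjacent in $S$. Each of their $r^2$ common neighbors in $S$ is the intersection of a line through $x$ with a line through $y$. There are only $r^2$ such pairs of lines, so every pair meets, including $L,L'$.

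Thus the lines, taken as points, and the vertices, taken as blocks, form a Steiner $2$-design with block size $r$ and block graph $S$. In such a design all points lie in the same number of blocks, which here is $k_2/r+1$. By \eqref{eq:hoffman}, the number of points is $nr/(k_2/r+1)=r(k_1+1)$. So the $k_1+1$ disjoint blocks in any part of $\mathcal P$ cover all points, and $\mathcal P$ is a resolution.
\end{proof}

\section{Concluding Remarks}\label{sec:remark}

The bounds on the valency and on the smallest eigenvalue enter the proof only through \eqref{eq:mu} and through the absence of large induced stars in Claim~\ref{cl:sep}. So the argument also proves the following, without Theorem~\ref{thm:mu}. For each $C$, the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:three} hold for all sufficiently large connected co-edge-regular graphs with two $\lambda$-values, exactly four distinct eigenvalues, $\mu\le C$, and no induced $K_{1,C}$.

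Lemma~\ref{lem:gap}(ii) fails if the edges are only required to lie in many triangles, rather than in nearly the same number. For fixed $b\ge2$, the $b$-clique extension of a large square grid has the two negative eigenvalues $-1$ and $-b-1$, both with large multiplicity. This is why the clique extensions are removed by counting before the lemma is applied.

\end{document}
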